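\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\DeclareMathOperator{\IKM}{\mathbf{IKM}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\res}{res}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cE}{\mathscr E}
\newcommand{\cK}{\mathscr K}
\newcommand{\cF}{\mathscr F}
\newcommand{\cC}{\mathscr C}
\newcommand{\cN}{\mathcal N}
\newcommand{\fd}{\mathfrak d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Aberrant sum rules for Bessel moments and heights of nodal cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords}: Bessel moments, Kloosterman motives, Beilinson--Bloch heights, Griffiths groups, Wro\'nskians}

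\begin{abstract}
When the number $k$ of Bessel factors is divisible by $4$, the on-shell banana variety has nodes, which support a homologically trivial cycle over $\Q$. We evaluate its Beilinson--Bloch height for every such $k$, as a regularized Bessel moment minus an explicit rational multiple of $\log2$. The height vanishes for $k=4$ and $k=8$; the second vanishing is a known aberrant sum rule. For all $k\geq12$ we prove that the cycle has infinite order in the Griffiths group. For all these $k$ except $16$ we also prove that its height is positive, as Beilinson's Hodge index conjecture predicts.
\end{abstract}
\maketitle

\section{Introduction}
The on-shell Bessel moments
\[
\IKM(a,b;n):=\int_0^\infty[I_0(t)]^a[K_0(t)]^bt^n\,dt,\qquad a+b=k,
\]
include the Feynman integrals of banana diagrams, and supply the periods of the Kloosterman motive $\mathrm M_k$ \cite{FSY1,FSY2}. They obey quadratic relations, conjectured by Broadhurst and Roberts \cite{BR1}, proved by Fres\'an--Sabbah--Yu \cite{FSY2}, and proved again by Zhou \cite{Z3} with Wro\'nskians. These relations are expected to be complete, unless $4\mid k$.

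The exception is real. For $k=8$, Zhou \cite{Z2} proved
\begin{align}
\IKM(2,6;1)-72\IKM(2,6;3)&=0,\label{eq:8a}\\
\IKM(4,4;1)-72\int_0^\infty(I_0K_0)^2\Big[(I_0K_0)^2-\frac1{4t^2}\Big]t^3\,dt&=\frac{7\log2}2,\label{eq:8b}
\end{align}
along with two companions for $a=1,3$. He raised the possibility of further surprises when $4\mid k$ \cite[\S4.2]{Z3}. For $k=12,16,20$, Broadhurst and Roberts \cite{Br,BR2} observed something different: their numerical fits relate a regularized Bessel determinant and $\log2$ to the central derivative of $L(\mathrm M_k,s)$, with coefficients that involve the primes $29$, $83$ and $101$.

In this paper we study the algebraic cycle behind these phenomena, at all loop orders. Throughout, $k=4N$. Let $Y_k$ be the closure of
\[
x_1+\dots+x_k=0=x_1^{-1}+\dots+x_k^{-1}
\]
in the permutohedral compactification of $\Gm^k/\Gm$, blown up at its nodes. It is smooth and projective over $\Q$, of dimension $k-3$. At the node $(1,\dots,1,-1,\dots,-1)$, the tangent directions of the subvariety $\{x_{i+2N}=-x_i\}$ form a maximal linear subspace $L$ of the exceptional quadric. The cycle
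\[
Z_k:=\sum_{g\in S_k}\sgn(g)\,g_*L\in\mathrm{CH}^{2N-1}(Y_k)
\]
is homologically trivial. We write $\langle Z_k,Z_k\rangle$ for its Beilinson--Bloch height, formed with the $\ell$-adic local pairings at finite places \cite{Be1,Sc}. Its sign is normalized by the polarization, so that the Hodge index conjecture \cite{Be1} predicts a non-negative number.

Two sequences enter our formula for this height. First, let $P_N$ be the monic polynomial of degree $N-1$ with
\begin{equation}\label{eq:P}
\int_0^\infty P_N(t^2)I_0^aK_0^{k-a}\,t\,dt=0,\qquad a=2,4,\dots,2N-2.
\end{equation}
It exists and is unique by Andr\'eief's determinant formula, because $K_0/I_0$ is strictly monotone. Put
\[
f_N(t):=t^2P_N(t^2)\,[2I_0(t)K_0(t)]^{2N},\qquad
\tau_N:=\int_0^\infty[f_1(t)-f_N(t)]\frac{dt}t .
\]
The integral converges, since $f_N=1+O(t^{-2})$ at infinity.

Second, consider the real spherical harmonics of degree $2N$. Let $\Pi$ be the orthogonal projection onto those invariant under the rotations of the cube $[-1,1]^3$. For $0\leq j\leq N/2$, let $y_j$ be a unit harmonic with azimuthal dependence $\cos4j\varphi$. With $v$ the $2$-adic valuation and $w_j:=v(2j)$, define the rational number
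\begin{equation}\label{eq:r}
r_N:=\min_{(c_j)}\Big\{3\Big\|\Pi\Big(y_0+\sum_{j\geq1}c_jy_j\Big)\Big\|^2+\sum_{j\geq1}w_jc_j^2\Big\}.
\end{equation}
Its first values (see \S\ref{sec:r}) display both the $7$ in \eqref{eq:8b} and the primes of Broadhurst and Roberts:
\begin{equation}\label{eq:rtable}
r_1=0,\qquad r_2=\frac79,\qquad r_3=\frac3{29},\qquad r_4=\frac{66}{83},\qquad r_5=\frac{130}{7\cdot101}.
\end{equation}

\begin{theorem}[Height formula]\label{thm:A}
For each $k=4N$, the height of $Z_k$ is defined, and there is $c_k\in\Q_{>0}$ such that
\[
\langle Z_k,Z_k\rangle=c_k\,(\tau_N-r_N\log2).
\]
\end{theorem}

\begin{theorem}[Positivity and non-triviality]\label{thm:B}
Let $4\mid k$.
\begin{enumerate}
\item[(a)] The height of $Z_k$ is zero for $k=4,8$. It is positive for $k=12$ and for all $k\geq20$.
\item[(b)] For every $k\geq12$, no non-zero multiple of $Z_k$ is algebraically equivalent to zero over $\overline\Q$.
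\item[(c)] For $(k,\ell)=(12,29),(16,83),(20,101)$, the Abel--Jacobi class of $Z_k$ with $\Q_\ell$-coefficients is non-zero.
\end{enumerate}
\end{theorem}

Our inequalities narrowly miss the positivity of the height for $k=16$. We also prove nothing about $L$-derivatives: their relation to Theorem~\ref{thm:A} is the Beilinson--Bloch conjecture.

That the height of a nodal cycle is a period of a limit Hodge structure, \emph{modulo} $\Q\log|\Q^\times|$, was conjectured by Bloch and proved by Beilinson \cite{Be2}. Bloch--de Jong--Sert\"oz \cite{BJS} found the exact formula for curves. To prove non-vanishing one must determine the logarithms of primes, and then compare them with the period.

In \S\ref{sec:loc}, we reduce the height to local terms and dispose of the odd primes. In \S\ref{sec:arch}, we identify the archimedean term, and show through Wro\'nskians that $\tau_N$ is non-decreasing. In \S\ref{sec:two}, we compute the term at $2$ as the resistance of an electrical network, using Ramero's analytic exponential sheaf \cite{R1}. In \S\ref{sec:fin}, we bound $r_N$, prove the theorems, and return to sum rules.

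\section{Nodal cycles and local heights}\label{sec:loc}
In \S\ref{sec:fam} we smooth the nodes by going off shell. In \S\ref{sec:lh} we read local heights from this degeneration. We set
\[
n=k-1,\qquad m=k-2,\qquad \mu=2N-2,\qquad d=k-3=2\mu+1,
\]
and $\sgn$ denotes the sign-isotypic part for $S_n$.

\subsection{The off-shell family}\label{sec:fam}
For $u\neq0$, put $x_k=-1$, and let $X_u$ be the permutohedral closure of
\[
X_u^\circ=\{x\in\Gm^n:\ x_1+\dots+x_n=1,\ x_1^{-1}+\dots+x_n^{-1}=u\}.
\]
On each boundary orbit the two equations involve disjoint sets of variables. So, in any characteristic, $X_u$ meets these orbits transversally, in products of tori and hyperplane complements. The boundary thus has cohomology of even weights only. Away from characteristic $2$, the singularities of $X_u$ are the points $x=\epsilon/a$, where $\epsilon\in\{\pm1\}^n$, $a=\sum\epsilon_i$ and $u=a^2$. There the family is given by a non-degenerate quadratic form equal to $u-a^2$. The nodes for a given $a>0$ form one $S_n$-orbit, and their stabilizers act on vanishing cycles by the sign.

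Let $\ell\geq5$. We use coefficients in $W(\overline{\mathbb F}_\ell)$, its quotients, or its fraction field $E$. In characteristic $p\neq\ell$, let $\cE$ be an Artin--Schreier sheaf on the line. Over a complete extension of $\Q_2(\mu_{2^\infty})$, let $\cE$ be the rank one sheaf on the \emph{analytic} line attached to the $\mu_{2^\infty}$-covering $\log:\{|w-1|<1\}\to\mathbb A^1$ and a faithful character \cite{R1}. In the latter case cohomology is that of \cite{Ber}.

In both cases $\cE(x+y)=\cE(x)\otimes\cE(y)$. This gives a familiar vanishing principle:
\begin{enumerate}
\item[(T)] Suppose that $\Omega\subset\mathbb A^1$ and a sheaf $\mathscr G$ are equivariant under translation by a disc (or the line) on which $\cE(ty)$ is not constant. Then $H^*_c(\Omega,\mathscr G\otimes\cE(ty))=0$.
\end{enumerate}
Indeed, this cohomology tensored with $\cE(ty)$ is constant on the disc.

Let $\cK$ be the sheaf on $\Gm$ with stalks $H^1_c(\Gm,\cE(x+z/x))$. In characteristic $p$ it is the Kloosterman sheaf, with geometric monodromy dense in $\SL_2$ \cite{K1}. In the analytic case it is also lisse of rank two, and the other cohomology groups vanish (Lemma~\ref{lm:K}). Put $\cF_u=\Sym^n\cK(z)\otimes\cK(uz)$.

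\begin{lemma}[Fourier inversion]\label{lm:F}
In both settings, there is a surjection $H^1_c(\Gm,\cF_u)\to H^d_c(X_u^\circ)^{\sgn}(-2)$, whose kernel has dimension $2$ if $X_u$ is smooth. Moreover $H^2_c(\Gm,\cF_u)\cong H^{d+1}_c(X_u^\circ)^{\sgn}(-2)$. This holds over $E$, and also modulo $\ell$ if $\ell>k$.
\end{lemma}
\begin{proof}
The complex $R\Gamma_c(X_u^\circ)(-2)[-4]$ is the cohomology with compact supports of
\[
\cE\Big(\alpha\big(\textstyle\sum x_i-1\big)+\beta\big(\sum x_i^{-1}-u\big)\Big)\quad\text{on }\Gm^n\times\mathbb A^2 .
\]
By K\"unneth, the locus $z=\alpha\beta\neq0$ contributes $R\Gamma_c(\Gm,\cF_u)[-n-1]$ to the sign part. Each punctured axis contributes a line in degree $n+1$, and the origin contributes lines in degrees $n$ and $n+1$. Now use the localization sequence, with $d+4=n+2$, and $H^i_c(X_u^\circ)=0$ for $i<d$ in the smooth case.
\end{proof}

Let $H=H^d(X_u)^{\sgn}$ for smooth $X_u$. By weights, it is a quotient of $H^d_c(X_u^\circ)^{\sgn}$. In characteristic $p$, the sheaf $\cF_u$ is tame at $0$, has Swan conductor at most $n+1$ at $\infty$, and has no coinvariants. Hence $\dim H\leq m$.

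The banana family has maximally unipotent monodromy at $u=\infty$ \cite{BFKNS,Ke}, on the variation generated by its holomorphic form $\omega\in H$. Therefore $H$ is irreducible of rank $m=d+1$, and all its Hodge numbers are $1$. The periods of $\omega$ span the kernel of Vanhove's operator $\widetilde L_m$, since the torus period lies in that kernel \cite[\S2.1]{Z3}.

\subsection{Local heights}\label{sec:lh}
Let $\cN$ be the logarithm of the monodromy of $H$ at $u=1$. Its image is spanned by the signed sum $\delta$ of the vanishing cycles, which is non-zero because $\widetilde L_m$ has a logarithmic solution there. Consequently $Z_k$, a multiple of the corresponding signed sum of differences of rulings, is homologically trivial.

The limit $H_{\lim}$, taken with respect to the parameter $u-1$, has graded pieces
\[
\Q\delta=\Q(-\mu),\qquad M:=H^d(Y_k)^{\sgn},\qquad\Q(-\mu-1).
\]
The extension $H_{\lim}/\Q\delta$ is a non-zero multiple of the Abel--Jacobi class of $Z_k$. The two Tate pieces use up two Hodge numbers, so
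\begin{equation}\label{eq:gap}
M^{\mu,\mu+1}=M^{\mu+1,\mu}=0 .
\end{equation}

By the nilpotent orbit theorem \cite{Sch}, the squared Hodge norm of a generator of $\mathrm{gr}_F^{\mu+1}H$ at $u=1$ is a constant multiple of
\begin{equation}\label{eq:lam}
-\log|u-1|+\lambda_\infty+o(1).
\end{equation}
Here $-\lambda_\infty$ is the biextension height of $H_{\lim}$ \cite{Ha,BJS}.

For a prime $p\neq\ell$, let $\cN_p$ be the monodromy operator at $p$ of the Galois representation $H_{\lim}$. Thus $\cN_p+v_p(u-1)\cN$ is the monodromy operator on $H$, when $u$ is $p$-adically close to $1$. Suppose that there is a vector $e$ with
\[
\cN e\neq0,\qquad\cN_pe=\rho_p\,\cN e .
\]
Then the Abel--Jacobi class is trivial on inertia. The number $\rho_p$ does not depend on $e$, because both operators are infinitesimally symplectic. The local height at $p$ is $-\rho_p\log p$.

\begin{proposition}[Beilinson's comparison]\label{prop:Be}
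Suppose that all $\rho_p$ exist, are rational, and are almost all zero. Then $\langle Z_k,Z_k\rangle=-c_k\big(\lambda_\infty+\sum_p\rho_p\log p\big)$ with $c_k\in\Q_{>0}$.
\end{proposition}
\begin{proof}
This is the motivic comparison of \cite{Be2}. We recall why it controls the finite places as well. In Voevodsky's category, let $A$ be the sign part of $h(Y_k)(\mu+1)[d]$. The cycle gives morphisms $\Q(0)\to A[1]$ and $A\to\Q(1)[1]$. A biextension is a lift of the first through the fibre of the second. Any two lifts differ by some $\alpha\in\mathrm{Hom}(\Q(0),\Q(1)[1])=\Q^\times\otimes\Q$.

One lift comes from $Z_k$ and a rationally equivalent cycle disjoint from it. Another comes, up to a rational factor, from the motivic nearby fibre at $u=1$. The realizations of the latter are $H_{\lim}$ (see \cite{Ay} for the $\ell$-adic one). So the two families of local heights differ by $\log|\alpha|_v$, and these terms sum to zero. In every odd dimension $\cN$ is positive for the polarization, so the sign of $c_k$ is the same as for curves, where it is given by \cite[Main Theorem]{BJS}.
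\end{proof}

\begin{proposition}[Odd primes]\label{prop:odd}
We have $\rho_p=0$ for $p$ odd. If $\ell>k$, then $\cN$ is non-zero modulo $\ell$ on the lattice in $H$ given by $\mathbb Z_\ell$-cohomology.
\end{proposition}
\begin{proof}
Modulo $p$, the variety $X_1$ has one orbit of nodes for each odd $a\in[1,n]$ with $a^2\equiv1$. Let $\delta_a$ be the signed vanishing cycles, with $\delta_1=\delta$. By the Picard--Lefschetz formula, $\cN_p$ is a linear combination of the maps $x\mapsto(x,\delta_a)\delta_a$ with $a>1$.

The cokernel of $x\mapsto((x,\delta_a))_a$ embeds in $H^{d+1}_c(X^\circ_{1,\overline{\mathbb F}_p})^{\sgn}$. By Lemma~\ref{lm:F} this group is zero, as $\Sym^n\cK\otimes\cK$ has no coinvariants. We may therefore choose $e$ orthogonal to every $\delta_a$ except $\delta_1$.

For $\ell>k$, take a large $p\neq\ell$. Modulo $\ell$, the monodromy group of $\cK$ is irreducible and contains a non-trivial unipotent element \cite[Ch.~12]{K1}. It thus contains a conjugate of $\SL_2(\mathbb F_\ell)$, and the coinvariants still vanish. So $(x,\delta)$ is a unit for some integral $x$. Finally, $\cN x=\pm\binom n{2N}^{-1}(x,\delta)\delta$.
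\end{proof}

\section{Wro\'nskians and the archimedean height}\label{sec:arch}
In \S\ref{sec:bm} we express $\lambda_\infty$ through $\tau_N$. In \S\ref{sec:toda} we compare different loop orders.

Write $D=d/du$. The Wro\'nskian of $\widetilde L_m$ vanishes nowhere outside $\{0,1,9,\dots,n^2,\infty\}$. Hence $D^j\omega$ generates $\mathrm{gr}_F^{d-j}H$ there, for $0\leq j\leq m-1$. Let $h_j$ be its squared Hodge norm. The formulae for $\widetilde L_m$ in \cite[\S2.1]{Z3} give the local exponents
\begin{equation}\label{eq:exp}
\begin{array}{ll}
0,0,1,1,\dots,\mu,\mu&\text{at }u=0,\\
0,1,\dots,\mu,\mu,\dots,m-2&\text{at }u=1,9,\dots,n^2,\\
1,1,\dots,1&\text{at }u=\infty.
\end{array}
\end{equation}
In particular, $D^\mu\omega$ is a generator as in \eqref{eq:lam}. At $u=1$, the norms $h_j$ with $j<\mu$ have positive limits, and the vanishing period $(\delta,\omega)$ has a zero of order exactly $\mu$.

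\subsection{Bessel moment representation}\label{sec:bm}
\begin{proposition}[Archimedean height]\label{prop:inf}
The number $\lambda_\infty+\tau_N$ is independent of $N$.
\end{proposition}
\begin{proof}
Put $b=\sqrt u$. An off-shell moment is the integral against $t\,dt$ of $I_0(bt)$ or $K_0(bt)$, times $n$ factors $I_0(t)$ or $K_0(t)$. We normalize it by $(\pi i)^a$, where $a$ is the total number of factors $I_0$. For $0<u<1$, a basis of $\ker\widetilde L_m$ consists of the following \cite[Theorem 1.1]{Z3}: one rational combination of the two moments with $a=1$, both moments for each $a\in[2,2N-1]$, and the single convergent moment with $a=2N$.

We claim that the $\Q$-span of this basis is stable under monodromy. For $p+q=n$ and $p>q$, rotating $t$ through $\pm\pi$ shows that
\begin{align*}
&\int_0^\infty K_0(bt)(K_0\pm\pi iI_0)^pK_0^q\,t\,dt\qquad(b>p-q),\\
&\int_0^\infty[K_0(bt)\mp\pi iI_0(bt)]K_0^p(K_0\mp\pi iI_0)^q\,t\,dt\qquad(b<p-q)
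\end{align*}
continue one another through a half-plane. Each contains exactly one normalized moment that diverges across the threshold, with coefficient $\pm1$. A loop around $u=0$ replaces $K_0(bt)$ by $K_0(bt)-\pi iI_0(bt)$. Thus the $\Q$-span of all $m+2$ convergent moments is stable. The two extra moments are independent modulo $\ker\widetilde L_m$: the operator sends each moment with $a=1$ to a non-zero constant \cite[Lemma 4.2]{Z1}, and hence sends the one with $a=0$ to a multivalued function. The claim follows. As $H$ is irreducible, we may rescale $\omega$ so that our basis consists of its periods over a basis of rational cycles.

Put $\eta=P_N(4uD^2+4D)\,\omega$. This operator has order $\mu$, and inserts $P_N(t^2)$ into each moment. The periods with $a<2N$ are holomorphic at $u=1$, so their cycles span $\delta^\perp$. Let $u\to1^-$. The periods of $\eta$ with $a$ odd are purely imaginary. Those with even $a<2N$ are $O(1-u)$, by \eqref{eq:P}. The last period is a real constant times
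\[
R_N(u):=\int_0^\infty f_N(t)\frac{I_0(bt)}{I_0(t)}\frac{dt}t=-\log(1-u)+C-\tau_N+o(1),
\]
where $C$ is independent of $N$ by dominated convergence.

Hence $\eta+\bar\eta=C'R_N\delta+O(1-u)$ with $C'\neq0$. Since $F^{\mu+1}H$ is isotropic, $(D^j\omega,\bar\eta)=(D^j\omega,\eta+\bar\eta)=o(1)$ for $j<\mu$. Likewise $(\eta,\bar\eta)$ is a non-zero constant times $R_N+o(1)$. So $h_\mu$ is a constant times $R_N+o(1)$, and $\lambda_\infty=C-\tau_N$.
\end{proof}

\subsection{Comparison of loop orders}\label{sec:toda}
The next argument is a Schwarz lemma for Toda systems. Maximum principles of this kind are familiar for cyclic Higgs bundles \cite{LM}; here we apply one to two systems of different ranks.

\begin{proposition}[Monotonicity]\label{prop:mono}
We have $\tau_{N+1}\geq\tau_N$ for all $N\geq1$.
\end{proposition}
\begin{proof}
Put $g_j=h_{j+1}/h_j$ for $0\leq j\leq m-2$, and $g_{-1}=g_{m-1}=0$. Griffiths' curvature formula reads $\partial_u\partial_{\bar u}\log h_j=g_{j-1}-g_j$, so
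\[
\partial_u\partial_{\bar u}\log g_j=2g_j-g_{j-1}-g_{j+1}.
\]
Consider a point with local coordinate $s$ and exponents $e_0\leq\dots\leq e_{m-1}$. The $j$-th logarithmic Kodaira--Spencer map vanishes there to order $e_{j+1}-e_j$. Schmid's norm estimates \cite{Sch} then give
\begin{equation}\label{eq:ord}
\log\big(g_j|du/ds|^2\big)=2(e_{j+1}-e_j-1)\log|s|+O(\log|\log|s||).
\end{equation}

Let $g_j'$ be the corresponding functions for $N+1$. Set
\[
\phi_j=\log(g_j/g'_{j+2}),\qquad d_j=g_j-g'_{j+2},\qquad\Psi=\sum_{j=0}^{m-2}\max(\phi_j,0).
\]
Note that $d_{-1}$ and $d_{m-1}$ are negative. By Kato's inequality, $\partial_u\partial_{\bar u}\Psi$ is at least the sum of $2d_j-d_{j-1}-d_{j+1}$ over those $j$ with $d_j>0$. A maximal run $[i,j]$ of such indices contributes $d_i+d_j-d_{i-1}-d_{j+1}>0$. So $\Psi$ is subharmonic, and strictly so where it is positive.

The shift by $2$ preserves both the parity of $j$ and the middle index. By \eqref{eq:exp} and \eqref{eq:ord}, we thus have $\Psi=O(\log|\log|s||)$ at each singular point of either system. Hence $\Psi$ extends subharmonically to $\mathbb P^1$. It is therefore constant, and so zero. In particular $g_\mu\leq g'_{\mu+2}$.

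Now let $s=u-1$. As $\cN$ has rank one, it acts with square zero on $\bigwedge^{\mu+1}H$. So the Gram determinant $h_0\cdots h_\mu$ has the form $A-B\log|s|$, with $A,B$ real-analytic, $B(0)>0$ and $A(0)/B(0)=\lambda_\infty$. It follows that
\[
g_\mu=-\partial_u\partial_{\bar u}\log(h_0\cdots h_\mu)=\frac{1+O(|s|^{1/2})}{4|s|^2(-\log|s|+\lambda_\infty)^2}.
\]
Thus $\lambda_\infty$ does not increase from $N$ to $N+1$, and Proposition~\ref{prop:inf} finishes the proof.
\end{proof}

\section{The local height at $2$}\label{sec:two}
Modulo $2$ all the nodes collide, and the Picard--Lefschetz formula no longer applies. We work instead with the analytic sheaf $\cK$, which does not depend on $k$. In \S\ref{sec:ends} we describe it at the two ends of an annulus, and in \S\ref{sec:skel} we determine its monodromy in between. In \S\ref{sec:kir} we deduce $\rho_2$.

\subsection{The analytic Kloosterman sheaf}\label{sec:ends}
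Until \S\ref{sec:kir} we work over $\mathbb C_2$. We measure radii by $\sigma=2-v(z)$, and write $\eta_\sigma$ for the Gauss point of that radius. The sheaf $\cE(y)$ is trivial for $v(y)>1$, and lifts the Artin--Schreier sheaf on $v(y)\geq1$. Let $\chi$ be the quadratic Kummer sheaf. Let $\cC_a$ be the direct image of $\cE(at)$ under $t\mapsto z=t^2/4$. Then $\cC_a=1\oplus\chi(z)$ for $\sigma<2+2v(a)$, and by (T) it is acyclic on annuli beyond that radius.

\begin{lemma}[Boundary behavior]\label{lm:K}
The sheaf $\cK$ is lisse of rank two, with trivial determinant, and is unipotent near $z=0$. At $\eta_0$ it is unramified, with reduction the Kloosterman sheaf in characteristic $2$. For large $\sigma$, its pullback to the $t$-line is $(\cE(t)\oplus\cE(-t))\otimes\chi(t)$.
\end{lemma}
\begin{proof}
Let $z$ be bounded, and take $R$ large. For $j$ large, on $|x|\leq R$, the sheaf $\cE(x)$ agrees with a Kummer sheaf $\mathscr L(1+2^jx)$ of order $2^j$, and also with $\mathscr L^{-1}(1-2^jx)$. All three are acyclic on the line and on this disc. So the regions $|x|>R$ and $|z/x|>R$ contribute nothing, and $\cK$ agrees with the multiplicative convolution of the two Kummer sheaves. This is a hypergeometric sheaf of rank two \cite[Ch.~8]{K2}. It is unipotent at $0$, has mutually inverse characters at $\infty$, and has its third singularity far away. The first assertion follows.

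Over $\eta_0$, only the circle $v(x)=1$ contributes. There the integrand lifts the Artin--Schreier sheaf of $\bar x+\bar z/\bar x$, which gives the second assertion.

Finally, $\cK=H^1_c(\mathbb A^1,\chi(y^2-1)\otimes\cE(ty))$. For large $|t|$, principle (T) removes the complement of two small discs around $y=\pm1$. On these discs $\chi(y^2-1)\cong\chi(y\mp1)$. By (T) again we may enlarge each disc to the whole line, and then rescale $y\mp1$ by $t$.
\end{proof}

\subsection{Monodromy along the skeleton}\label{sec:skel}
Let $G(\sigma)\subset\SL_2$ be the monodromy group of $\cK$ at $\eta_\sigma$. Its inertia subgroup $P(\sigma)$ is a finite normal $2$-group. We use two standard facts.
\begin{enumerate}
\item[(S)] A discrete set of rational \emph{vertices} cuts $\sigma\geq0$ into open annuli, the \emph{edges}, with the following property. The monodromy group $G_e$ of an edge equals that at either of its ends. It has a normal Sylow $2$-subgroup with procyclic quotient, and $P(\sigma)\subset G_e\subset G(\sigma)$ at both endpoints. To see this, apply semistable reduction to the covering that trivializes $\cK$ modulo $\ell$; pro-$\ell$ coverings of annuli are Kummer coverings.
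\item[(D)] (Huber \cite{Hu}, Ramero \cite[\S\S3--4]{R2}.) A local system $W$ on an annulus has a continuous, piecewise affine discriminant function $\fd_W(\sigma)$, additive in $W$. For the direct image of the constant sheaf under a finite \'etale covering, it is the valuation of the discriminant. If inertia at $\eta_\sigma$ acts trivially, then $\fd_W(\sigma)=0$, and the slope to the right is the Swan conductor at $\infty$ of the reduction. The Euler characteristic of an open annulus is the slope at its inner end minus the slope at its outer end.
\end{enumerate}
For example, $\fd_{\chi(z)}=v(4)=2$. An annulus across the radius $2+2v(a)$ has Euler characteristic $-1$ for $\cC_a$, by (T). Hence
\begin{equation}\label{eq:Ca}
\fd_{\cC_a}(\sigma)=\max\{2,\ \sigma-2v(a)\}.
\end{equation}

On each edge, let $\sw$ be the slope of $\fd_W$, and let $i$ be the dimension of the space of sections of $W$. Let $U_\sigma$ be a thin annulus around a vertex, and $h^0=\dim H^0(U_\sigma,W)$. For self-dual $W$, duality shows that the image of $H^1(U_\sigma,W)$ in the cohomology of the two adjacent edges has dimension $i_-+i_+-h^0$. Therefore (D) gives
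\begin{equation}\label{eq:ineq}
\sw_+-\sw_-\geq i_-+i_+-2h^0\geq0,\qquad
(\sw+i)_+-(\sw+i)_-\geq2(i_+-h^0)\geq0 .
\end{equation}

We write $2T$ and $2O$ for the binary tetrahedral and octahedral groups, and $Q_8$, $Q_{16}$ for the quaternion groups of orders $8$, $16$. The normalizer of a torus in $\SL_2$ has a sign character $\varepsilon$, and two-dimensional representations $W_a$ with weights $\pm a$. Under this normalizer,
\[
\Sym^{2l}=\varepsilon^l\oplus W_2\oplus W_4\oplus\dots\oplus W_{2l}.
\]

\begin{proposition}[Monodromy of $\cK$]\label{prop:skel}
Let $W=\Sym^{2l}\cK$.
\begin{enumerate}
\item[(a)] For $0<\sigma<6$ the edge groups are $2T$, and their invariants in $W$ are sections over that whole annulus.
\item[(b)] We have $G(6)=2O$, and its invariants in $W$ are sections over $U_6$.
\item[(c)] On $\sigma>6$ the monodromy normalizes a torus, which is the torus of a fourfold axis of $2O$. If $8\nmid a$, then $W_a$ has no sections on any edge. If $8\mid a$, then it has a line of sections on $6<\sigma<2+2v(a)$, and none on later edges.
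\end{enumerate}
\end{proposition}
\begin{proof}
In characteristic $2$, inertia at $\infty$ acts on the Kloosterman sheaf through $2T$, and $\Sym^{2l}$ has Swan conductor $\lceil l/2\rceil$ \cite{Y,FSY1}. This describes the first edge. For large $\sigma$, Lemma~\ref{lm:K} gives $W_a=\cC_a$ for even $a$, and $\varepsilon=\chi(z)$. Write $i(G)=\dim W^G$. The total increase of $\sw+i$ along $\sigma>0$ is then
\begin{equation}\label{eq:budget}
\lfloor l/2\rfloor+\tfrac{1+(-1)^l}2-i(2T)=2\,[\,i(Q_{16})-i(2O)\,].
\end{equation}
The equality follows from the character formulae
\[
i(Q_{16})=\lfloor l/4\rfloor+\tfrac{1+(-1)^l}2,\qquad
2i(2O)-i(2T)=\tfrac{(-1)^l+(-1)^{\lfloor l/2\rfloor}}2 .
\]

By \eqref{eq:ineq}, $\fd_{\Sym^2\cK}$ is convex with initial slope $1$. So $P(\sigma)$ is non-central for all $\sigma>0$. Let $\sigma_0$ be the end of the initial run of edges with group $2T$. Then $P(\sigma_0)$ is a non-central normal $2$-subgroup of $2T$, so it is $Q_8$, and $G(\sigma_0)$ lies in its normalizer $2O$. By (S), the next edge group is $Q_8$ or $Q_{16}$. If it were $Q_8$, then for $l=2$ the jump of $\sw+i$ at $\sigma_0$ would be at least $4$, whereas \eqref{eq:budget} equals $2$. So it is $Q_{16}$, and $G(\sigma_0)=2O$.

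For every $l$, the lower bound \eqref{eq:ineq} at $\sigma_0$ now exhausts \eqref{eq:budget}. Hence $h^0=i(2O)$ at $\sigma_0$. At every other positive vertex, $\sw+i$ does not jump, and $i_+=h^0$: sections extend from right to left.

For $l=2$, the invariant vector at large $\sigma$ therefore extends to all $\sigma>\sigma_0$. Its stabilizer is the normalizer of a torus, which meets $Q_{16}$ in $\mu_8$. So $W_a$ has a section on the first such edge exactly when $8\mid a$. This section persists up to some $\sigma_a$, and there is none afterwards.

It remains to locate $\sigma_0$ and $\sigma_a$. Since \eqref{eq:ineq} applies to each summand, on $\sigma>\sigma_0$ we have $\sw+i=1$ for $W_a$, and $\fd_\varepsilon=2$. For $a=2,4$, formula \eqref{eq:Ca} gives $\fd_{W_a}=\sigma-2v(a)$ throughout this range. On $[0,\sigma_0]$, on the other hand, $\fd_{\Sym^4\cK}=\sigma$. Continuity gives $\sigma_0=(\sigma_0-2)+(\sigma_0-4)$, so $\sigma_0=6$. For $8\mid a$, we have $W_a=1\oplus\varepsilon$ before $\sigma_a$, and $\fd_{W_a}=\sigma-2v(a)$ after it. Thus $\sigma_a=2+2v(a)$.
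\end{proof}

\subsection{Kirchhoff's laws}\label{sec:kir}
\begin{proposition}[Height at $2$]\label{prop:two}
The number $\rho_2$ exists and equals $r_N-3$.
\end{proposition}
\begin{proof}
Fix a large rational $\sigma_1$, and cover $\Gm$ by $U=\{\sigma<\sigma_1+1\}$ and $U'=\{\sigma>\sigma_1\}$. Put $u=(1+s)^2$, and give $\Q_2(s)$ the Gauss valuation for which $v(s)$ is a much larger irrational number. Let $F$ be the completed fixed field of an $\ell$-Sylow subgroup of inertia. Then $\Gamma:=H^1(F,E(1))$ is the value group tensored with $E$, and has basis $1=v(2)$ and $v(s)$. Passing to finite extensions of $F$ as needed, we may assume that $\mathrm{Gal}_F$ acts on $H$ unipotently, with logarithm
\begin{equation}\label{eq:gal}
\cN_2\otimes1+\cN\otimes(v(s)+1).
\end{equation}
We may also assume that tame inertia acts trivially on $\cK$ at the finitely many vertices concerned. This follows from Schur's lemma, as the groups $G(\sigma)$ are irreducible. We suppress Tate twists.

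The transpose of Lemma~\ref{lm:F} is an equivariant injection $\res:H\to H^1(\Gm,\cF_u)$. On $U$ we have $\cK(uz)\cong\cK(z)$, because $u$ is close to $1$. Together with Lemma~\ref{lm:K}, this gives
\[
\cF_u|_U=\Sym^k\cK\oplus\Sym^{k-2}\cK,\qquad
\cF_u|_{U'}=\bigoplus_{a\text{ odd},\ |a|\leq n}\cC_{a+1+s}.
\]
On $U'$ only the summand $\cC_s$ has cohomology, namely a line in degree one. So $\cF_u$ has no sections on $U$ or on $U'$. On $U\cap U'$ its sections are the multiples of the weight zero vector $y_0\in\Sym^k$.

The class $\res\delta$ vanishes on $U$ and on $U'$. Indeed $\delta\in\cN H$. The operator $\cN$ kills $H^1(U)$, because the sheaf there is independent of $s$. Being nilpotent on $H$, it also kills the image of $H$ in the line $H^1(U')$.

Take any $x\in H$ with $\cN_2x\in E\delta$. By \eqref{eq:gal}, the restrictions of $\res x$ to $U$ and $U'$ are Galois invariant. By Hochschild--Serre, they come from unique classes $\xi,\xi'$ defined over $F$. On the overlap, $\xi-\xi'=y_0\otimes\gamma$ for some $\gamma\in\Gamma$. Gluing the two torsors shows that
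\begin{equation}\label{eq:MV}
\res(\cN_2x)\otimes1+\res(\cN x)\otimes(v(s)+1)=\pm\,\partial y_0\otimes\gamma,
\end{equation}
where $\partial$ is the Mayer--Vietoris boundary.

We compute $\gamma$. By Kummer theory, a class over $F$ has the form $\alpha\otimes z+\beta$ on an edge. Here $\alpha$ is a section, and $\beta$ is a section with coefficients in $\Gamma$. Define the \emph{potential} $\Phi(\sigma)=\alpha\,v(z)+\beta$, an affine function of $\sigma$. It obeys two laws at each vertex.
\begin{enumerate}
\item[(i)] The value $\Phi(\sigma)$ is the restriction of the class to tame inertia at $\eta_\sigma$. So it is the same from both sides, and is invariant under the monodromy at $\eta_\sigma$.
\item[(ii)] By the residue theorem, the two slopes of $\Phi$ have the same pairing with every section over $U_\sigma$.
\end{enumerate}

Apply these laws to the $\Sym^k$ component of $\xi$, using Proposition~\ref{prop:skel}. After an embedding $E\subset\mathbb C$, identify $\Sym^k$ with the harmonics of degree $2N$, so that $2O$ gives the rotations of the cube and the torus fixes the polar axis. The sections of $W_{8j}$ are then spanned by $y_j$. Let the slope of $\Phi$ just after $\sigma=6$ be
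\[
y=Jy_0+\sum_{j\geq1}c_jy_j .
\]
The group $G(0)$ is dense in $\SL_2$, so $\Phi(0)=0$. The slope on $(0,6)$ is constant by (ii). It is $2O$-invariant by (i) at $\sigma=6$, and hence equals $\Pi y$ by (ii). Thus $\Phi(6)=6\Pi y$.

To the right of $6$, the $y_j$-component of $\Phi$ has slope $c_j$ up to $\sigma=2+2v(8j)=6+2w_j$, where it vanishes by (i). So, for some scalar $\kappa$,
\[
6\Pi y=\Phi(6)=2\kappa y_0-2\sum_{j\geq1}w_jc_jy_j .
\]
For $J=1$, these are the Euler--Lagrange equations of the strictly convex problem \eqref{eq:r}, and pairing with $y$ gives $\kappa=r_N$. By uniqueness and linearity, $\kappa=Jr_N$ in general. On $U\cap U'$, the potential of $\xi$ is therefore $J(\sigma-6+2r_N)y_0$.

The potential of $\xi'$ has the same slope. By (i) it vanishes at $\sigma=2+2v(s)$, where $\cC_s$ loses its section. Subtracting the two potentials gives
\[
\gamma=2J\,\big[(v(s)+1)+(r_N-3)\big].
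\]
Now \eqref{eq:MV} and the injectivity of $\res$ show that $\cN_2x=(r_N-3)\,\cN x$.

It remains to find such an $x$ with $\cN x\neq0$. If $\delta=\cN_2x$ for some $x$, then this $x$ works, by the formula just proved. Otherwise $\delta$ is not orthogonal to $\ker\cN_2$, and we choose $x$ in that kernel.
\end{proof}

\section{Non-vanishing and sum rules}\label{sec:fin}
In \S\ref{sec:r} we bound $r_N$. In \S\ref{sec:pf} we prove the two theorems, and in \S\ref{sec:sum} we draw a consequence for Bessel moments.

\subsection{Bounds for the resistance}\label{sec:r}
Put $b_j=4^{-j}\binom{2j}j$, so that $b_j<(\pi j)^{-1/2}$, and set
\[
\beta=(-1)^Nb_N,\qquad a_j=b_{N+2j}b_{N-2j}\quad(1\leq j\leq q:=\lfloor N/2\rfloor).
\]
The harmonic $\Pi y_0$ is the mean of the zonal harmonics about the three coordinate axes. By the addition theorem,
\begin{equation}\label{eq:add}
3\Pi y_0=(1+2\beta)y_0+2\sum_j\pm\sqrt{2a_j}\,y_j,\qquad A:=\sum_ja_j=\frac{(1-\beta)(1+2\beta)}4 .
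\end{equation}
For $N=1$ we have $\Pi=0$. For $2\leq N\leq5$ the projection has rank one, and solving the Euler--Lagrange equations gives
\[
r_N=\frac{(1+2\beta)^2}{1+2\beta+8\sum_ja_j/w_j}.
\]
This yields \eqref{eq:rtable}.

\begin{lemma}[Uniform bound]\label{lm:r}
We have $r_N<7/9$ for $N=3$ and for all $N\geq5$.
\end{lemma}
\begin{proof}
By \eqref{eq:rtable} we may assume $N\geq6$. By \eqref{eq:add}, the kernel of $\Pi$ contains a vector $\kappa=y_0+\sum\kappa_jy_j$ with $\kappa_j^2=2a_j/(1-\beta)^2$. In \eqref{eq:r}, take $c_j=3\lambda\kappa_j/(3+w_j)$, and use $\|\Pi y\|\leq\|y-\lambda\kappa\|$. We obtain
\[
r_N\leq\min_\lambda\,[3(1-\lambda)^2+3\lambda^2S]=\frac{3S}{1+S},\qquad
S:=\frac2{(1-\beta)^2}\sum_j\frac{a_jw_j}{3+w_j}.
\]
So it suffices to show $S<7/20$. For $N=6,8,16$, direct evaluation gives $S<0.268$, $S<0.346$, $S<0.308$, respectively.

In the other cases, put $\bar w=A^{-1}\sum a_jw_j$. By Jensen's inequality, it suffices to show
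\begin{equation}\label{eq:suff}
\bar w\,(1+9\beta)<7(1-\beta).
\end{equation}
Let $s_2(j)$ be the sum of the binary digits of $j$, so that $\sum_{i\leq j}(w_i-2)=-s_2(j)$. The $a_j$ increase, because $(b_j)$ is log-convex. Summation by parts gives
\[
\bar w\leq2+\frac{a_q}A\big(\lfloor\log_2q\rfloor-s_2(q)\big).
\]
If $N$ is odd, then $\beta<0$, $A>1/7$ and $a_q<\frac14(\pi q)^{-1/2}$. So $\bar w<4$, and \eqref{eq:suff} holds. If $N$ is even, then $A\geq1/4$ and $a_q/A<2(\pi q)^{-1/2}$. We get
\[
\begin{array}{lll}
5\leq q\leq7:&\bar w\leq2,&\beta<0.18;\\
9\leq q\leq15:&\bar w<2.4,&\beta<0.14;\\
q\geq16:&\bar w<3,&\beta<0.1.
\end{array}
\]
Each line implies \eqref{eq:suff}.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:pf}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:odd}, \ref{prop:inf} and \ref{prop:two},
\[
-\lambda_\infty-\sum_p\rho_p\log p=\tau_N-r_N\log2+C_0,
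\]
with $C_0$ independent of $N$. For $N=1$, the family is a Tate curve near $u=1$. The left side then vanishes, by the product formula for the leading coefficient of the Tate parameter. Since $\tau_1=r_1=0$, we get $C_0=0$. Now apply Proposition~\ref{prop:Be}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) By \eqref{eq:8a}, $P_2(t^2)=t^2-\frac1{72}$. Then \eqref{eq:8b} says that $\tau_2=\frac{16}{72}\cdot\frac72\log2=r_2\log2$. By Proposition~\ref{prop:mono}, $\tau_N\geq\frac79\log2$ for all $N\geq2$. Lemma~\ref{lm:r} gives the positivity.

(c) Let $\ell>k$, and suppose that the $\ell$-adic Abel--Jacobi class vanishes. Then $H_{\lim}=B\oplus B^\perp$ as a Galois representation, where $B$ is an extension of $\Q_\ell(-\mu-1)$ by $\Q_\ell\delta$, and $B^\perp\cong M$.

The variety $Y_k$ has good reduction at $\ell$, and $d<\ell-1$. By Fontaine--Laffaille theory \cite{FL}, the tame inertia weights of $M$ modulo $\ell$ are its Hodge weights. By \eqref{eq:gap}, $B$ and $M$ thus have no common constituent modulo $\ell$. So the integral lattice splits along $B\oplus B^\perp$.

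A generator of tame inertia at $2$ acts on the lattice in $B$ by $1+\rho_2\cN$. By Proposition~\ref{prop:odd}, $\cN$ is non-zero modulo $\ell$ there. Hence $\rho_2=r_N-3$ lies in $\mathbb Z_\ell$. For the three stated pairs, this contradicts \eqref{eq:rtable}.

(b) Suppose that a non-zero multiple of $Z_k$ equals $\Theta_*\Delta$ over some number field. Here $\Delta$ is a divisor of degree zero on a curve $C$, and $\Theta$ is a correspondence, which we may take to be sign-isotypic. By \eqref{eq:gap}, $\Theta$ induces zero between $H^1(C)$ and $M$, in both directions.

The $\ell$-adic Abel--Jacobi classes of $Z_k$ therefore vanish, which contradicts (c) if $k=16$. Moreover $\Theta^*Z_k$ is torsion in the Jacobian of $C$, by Abel's theorem. By functoriality of heights, $\langle\Theta_*\Delta,Z_k\rangle=\pm\langle\Delta,\Theta^*Z_k\rangle=0$. This contradicts (a) for every other $k\geq12$.
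\end{proof}

\subsection{Application to sum rules}\label{sec:sum}
For $k=8$, the combination $\IKM(a,8-a;1)-72\IKM(a,8-a;3)$ equals $7\pi^4/48$, $0$ and $-5\pi^2/12$ for $a=1,2,3$ \cite{Z2}. A standard conjecture now implies that this pattern never recurs.

\begin{corollary}[No further aberrant columns]
Assume the Bloch--Beilinson conjecture that the complex Abel--Jacobi map is injective modulo torsion on cycles over $\Q$. Let $k=4N\geq12$. Then there is no polynomial $P\in\Q[x]$ of degree $N-1$ such that
\[
\int_0^\infty P(t^2)I_0^aK_0^{k-a}\,t\,dt\qquad(1\leq a<2N)
\]
vanishes for all even $a$, and lies in $\pi^{2N+1-a}\Q$ for all odd $a$.
\end{corollary}
\begin{proof}
Such a polynomial would be a rational multiple of $P_N$. In the proof of Proposition~\ref{prop:inf}, all the limiting periods of $\eta$ on $\delta^\perp$ would then lie in $(\pi i)^{2N+1}\Q$. So $\eta$ would split the mixed Hodge structure $H_{\lim}/\Q\delta$. The Abel--Jacobi class of $Z_k$ would be torsion, and hence so would $Z_k$. This contradicts Theorem~\ref{thm:B}(b).
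\end{proof}

In view of Theorem~\ref{thm:B}, the Beilinson--Bloch conjecture predicts that $L(\mathrm M_k,s)$ vanishes at its centre for every $k\geq12$ divisible by $4$, and to order at least two when the root number is $+1$. When the zero is simple, Theorem~\ref{thm:A} supplies the height factor in the conjectural derivative. Proving these analytic statements remains open.

\end{document}
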